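\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\calN}{\mathcal N}
\newcommand{\calA}{\mathcal A}
\newcommand{\calK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Uniqueness from an irregular network]{Unconditional uniqueness of the flow of an irregular network in a given topological class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $C^1$ planar network whose arcs meet non-tangentially has at most one regular evolution by curvature in each topological class. The evolution may be disconnected or contain loops, it attains its initial condition only as a measure, and no bound on its curvature or on the lengths of its edges is assumed. The proof rests on a two-point maximum principle for the area between two solutions.

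In particular, every regular flow out of $k$ half-lines is self-similar. We also show that the number of these flows is finite, as conjectured by Lira, Mazzeo, Pluda and S\'aez, and at most exponential in $k$.
\end{abstract}

\maketitle

\section{Introduction}

A planar network with multiple junctions can in general evolve by curvature in several ways, since each junction may open up into different configurations of triple points. In this paper we show that this choice is the only source of non-uniqueness.

An \emph{initial network} $\calN_0\subset\rr^2$ is a finite union of regular $C^1$ arcs, parametrized by $[0,1]$ or properly by $[0,\infty)$, that meet themselves and each other only at end points. An end point of valence one is an \emph{exterior vertex}. The others are \emph{interior vertices}, and $k_P\ge2$ denotes the valence of an interior vertex $P$. We require that the $k_P$ arcs leave $P$ in distinct directions. We also require that the unit tangent of each unbounded arc has a limit at infinity, and that these limits are distinct.

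Let $G$ be a finite graph with vertices of valence one or three, whose edges are compact intervals, half-lines, lines or circles. We call the trivalent vertices \emph{nodes}. A \emph{regular flow} is a family $\calN_t=X(G,t)$, $0<t<T$, where $X$ is continuous, smooth on each closed edge and proper on $G\times[t_1,t_2]$ for $0<t_1<t_2<T$. Each $X(\cdot,t)$ is injective and an immersion on every edge, and
$$\langle X_t,\nu\rangle=\kappa ,$$
where $\nu$ is the unit normal and $\kappa$ the curvature. The edges meet at angles of $\frac{2\pi}3$ at the nodes, and the vertices of valence one do not move. The flow \emph{starts from} $\calN_0$ if these vertices are the exterior vertices of $\calN_0$ and the length measure of $\calN_t$ converges to that of $\calN_0$, as a Radon measure, when $t\to0$. We do not distinguish between flows that differ only in their parametrization or in the value of $T$.

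Self-similar flows out of half-lines, called expanders, were constructed in \cite{SS} and \cite{MS}. Flows out of general networks were constructed in \cite{INS} and \cite{LMPS}. S\'aez Trumper \cite{Sa} used an Allen--Cahn approximation to obtain uniqueness of connected expanders in a topological class. She extended this to connected tree-like flows with $|\kappa|\le C/\sqrt t$; her approximation theorem also requires the edges to have length at least $c\sqrt t$.

We will see in Section \ref{class} that, for $r$ small and $t\ll r^2$, the set $\calN_t\cap\bar B_r(P)$ is a graph $H_P$ with $k_P$ \emph{ends} on the circle $\partial B_r(P)$, one for each arc leaving $P$. Up to isotopy, $H_P$ does not depend on $r$ or $t$.

\begin{definition}\label{defclass}
Two regular flows starting from $\calN_0$ are in the same \emph{topological class} if, for every interior vertex $P$, their graphs $H_P$ are homeomorphic by a map that takes each end to the corresponding end.
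\end{definition}

If $\calN_0$ and $\calN_t$ are trees, $H_P$ is homeomorphic to the subtree of $\calN_t$ spanned by $k_P$ exterior vertices (possibly at infinity), one beyond each arc at $P$. Thus tree-like flows that can be deformed into each other relative to the exterior vertices, as in \cite{Sa}, are in the same class in our sense.

Our first result concerns half-lines.

\begin{teo}\label{fan}
Let $\calN_0$ consist of $k\ge2$ distinct half-lines from the origin. Then every regular flow starting from $\calN_0$ is self-similar, and each topological class contains at most one such flow. Each of these flows encloses at most $\max\{k-6,0\}$ bounded regions, and their number is less than $12^{5k}$.
\end{teo}

It is a consequence of the following general statement.

\begin{teo}\label{general}
Let $\calN_0$ be any initial network. Two regular flows that start from $\calN_0$ and are in the same topological class coincide for as long as both are defined. There are at most $\prod_P12^{5k_P}$ regular flows starting from $\calN_0$, and at most one if $k_P\le3$ for every $P$.
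\end{teo}

Let us compare these theorems with the results that followed \cite{Sa}. Ilmanen, Neves and Schulze \cite[Theorem 4.4]{INS} proved that regular expanders, with or without loops, are unique in their topological class. For general initial networks they refer to \cite{Sa}. Lira, Mazzeo, Pluda and S\'aez \cite{LMPS} associate a unique solution to a $C^2$ network and a choice of regular expanders at its vertices. That solution is obtained by adding a rapidly decaying correction to an approximate solution built from the expanders. For regular initial networks, uniqueness is proved in \cite{GMP} and, among weak solutions, in \cite{FHLS}; see also the survey \cite{MNPS}.

Theorem \ref{general} assumes nothing about the behavior of the flow as $t\to0$ beyond the convergence of measures. It also covers classes that contain no regular expander. Such classes can contain flows, with edges much shorter than $\sqrt t$ (Remark \ref{example}). The finiteness of the set of expanders for every union of half-lines was conjectured in the introduction of \cite{LMPS}. The exponential order in Theorem \ref{fan} is optimal, since for even $k$ each non-crossing pairing of the half-lines gives an expander \cite{MS}. We do not treat arcs that meet tangentially, nor the moving exterior vertices and more general unbounded ends allowed in \cite{Sa}.

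The proof has two parts. We first show that two flows in the same class are at distance $o(\sqrt t)$. Here we adapt two ideas from \cite{INS}: the function $\beta+2t\theta$, which comes from Lagrangian mean curvature flow \cite{Ne}, and the convexity of length in a negatively curved metric. We extend the former to networks with loops and the latter to networks with collapsed edges. We then show that flows at distance $o(\sqrt t)$ are equal, by a maximum principle for the signed area between them. Differences of Lagrangian potentials were used to prove uniqueness by Thomas and Yau \cite{TY}, and two-point area functions of a single curve appear in \cite{Ha} and \cite{ST}. The main new point is that the maximum principle survives at the triple junctions, however close to each other they are.

Section \ref{class} describes the flow away from the vertices and counts the possible classes. Section \ref{approx} approximates the flow near a vertex by a possibly degenerate expander. Section \ref{proofs} contains the maximum principle and the proofs of the theorems.

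\begin{rem}
The letters $C$ and $c$ denote positive constants whose value may change between occurrences. We identify $\rr^2$ with $\mathbb C$ and write $\omega(a,b)=\langle ia,b\rangle$. On an oriented edge, $s$ is arclength, $\tau=X_s$, $\nu=i\tau$ and $\tau_s=\kappa\nu$.
\end{rem}

\section{Topological class and the angle function}\label{class}

Let $\calN_t$ be a regular flow starting from $\calN_0$. If $\varphi(x,t)$ is $C^2$ and has compact support away from the exterior vertices, then
\begin{equation}\label{brakke}
\begin{gathered}
\frac d{dt}\int_{\calN_t}\varphi=\int_{\calN_t}\big(\varphi_t+\kappa\langle\nabla\varphi,\nu\rangle-\kappa^2\varphi\big),\\
\int_{\calN_t}\kappa\langle\nabla\varphi,\nu\rangle=-\int_{\calN_t}\nabla^2\varphi(\tau,\tau).
\end{gathered}
\end{equation}
The boundary terms cancel because the unit tangents at a node add up to zero. We use three standard consequences (see \cite{Ec}, \cite{MNPS}). Let $B_\varrho(z)$ contain no exterior vertex, and put $\varphi=(1-\varrho^{-2}(|x-z|^2+2t))_+^3$.
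\begin{itemize}
\item[(a)] The integral $\int_{\calN_t}\varphi$ is non-increasing. So if $\calN_0$ misses $B_\varrho(z)$, then $\calN_t$ misses $B_{\sqrt{\varrho^2-2t}}(z)$. In particular $\calN_t$ lies within $\sqrt{2t}$ of $\calN_0$.
\item[(b)] For $t<\bar t$ the integral $\int_{\calN_t}\varphi\,\rho_{y,\bar t}$ is non-increasing, where $\rho_{y,\bar t}=(4\pi(\bar t-t))^{-1/2}e^{-|x-y|^2/4(\bar t-t)}$.
\item[(c)] The function $t\mapsto\int_{\calN_t\cap B_{\varrho/2}(z)}\kappa^2$ is integrable near $t=0$. This follows by inserting the square of a cut-off function in \eqref{brakke}, since the length is locally bounded as $t\to0$.
\end{itemize}
We also need White's regularity theorem (\cite{Wh}, see also \cite[Chapter 5]{Ec}) in the following form. There are universal constants $\eps_0$ and $C$ such that a smooth proper curve shortening flow in $B_\varrho(z)\times(t-\varrho^2,t]$, on whose time slices all the integrals of $\rho_{y,\bar t}$ are at most $1+\eps_0$, satisfies $|\kappa|\le C/\varrho$ at $(z,t)$.

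\begin{lem}\label{flat}
For each $\eps\in(0,1)$ there is $\Lambda$ with the following property. Let $x\in\calN_0$ and $0<t<T$. Suppose that $\calN_0\cap B_{\Lambda\sqrt t}(x)$ is a single arc without vertices, whose tangents make angles at most $1/\Lambda$ with the tangent line at $x$. Then $\calN_t\cap B_{\sqrt t/\eps}(x)$ is a single arc without nodes. It is a graph over that line, of height at most $\eps\sqrt t$ and slope at most $\eps$.
\end{lem}

\begin{proof}
We may assume $x=0$ and $t=1$, and we let $\Lambda\to\infty$. By (b) with $\varrho=\Lambda$,
\begin{equation}\label{gauss}
\int_{\calN_{t'}\cap B_{\sqrt\Lambda}}\rho_{y,\bar t}\le1+o(1)\qquad\text{for all }y,\quad 0<t'\le1,\quad \bar t>t'.
\end{equation}
At a node the left side would tend to $\frac32$ as $\bar t\downarrow t'$. So there are no nodes in $B_{\sqrt\Lambda}$, and White's theorem gives $|\kappa|\le C/\sqrt{t'}$ in $B_{\sqrt\Lambda/2}$. This bound is integrable in time. Following the normal trajectory of a point that is near $0$ at a very small time, we see that $\calN_1$ meets $B_{2C+1}$.

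Apply (a) to balls of radius $\sqrt\Lambda$ on either side of $\calN_0$. It shows that, on compact sets, $\calN_1$ lies at distance $o(1)$ from the tangent line. Since its curvature is bounded, $\calN_1$ consists in any large fixed ball of one or more graphs, with height and slope $o(1)$. By \eqref{gauss} with $y=0$ and $\bar t=2$, there is only one.
\end{proof}

Near an exterior vertex $Q$ we apply the lemma to the union of $\calN_t$ and its reflection through the point $Q$, counted with multiplicity. Since $\kappa=0$ at $Q$, the doubled edge is a classical, hence smooth, solution. The proof is unchanged, because \eqref{gauss} excludes double points as well as nodes. Thus $\calN_t$ is one half of the resulting graph, and by (a) it is the half that follows $\calN_0$.

For each arc $\sigma$ of $\calN_0$, with the interior vertices removed, fix a foliation of a neighborhood by smooth curves transversal to $\sigma$. Near an interior vertex $P$ we take the leaves to be arcs of circles centered at $P$. Near one point of $\sigma$, near an exterior vertex and near infinity we take them to be parallel segments, in the last case orthogonal to the limiting tangent.

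The tangent of $\sigma$ is uniformly continuous, and different arcs leave a vertex, or go to infinity, in different directions. Hence, for small $t$, Lemma \ref{flat} applies wherever the distance to the interior vertices is a large multiple of $\sqrt t$. Together with (a), it gives $R$ and $t_0$ such that the following hold.
\begin{itemize}
\item[(O1)] For $t\le t_0$, the part of $\calN_t$ outside the balls $B_{R\sqrt t}(P)$ consists of one arc $\sigma_t$ without nodes for each $\sigma$. It crosses each leaf of that region once, with a uniform angle of transversality.
\item[(O2)] For each $\eps>0$ there is $L$ such that, for small $t$ and outside the balls $B_{L\sqrt t}(P)$, the points of $\sigma_t$ and $\sigma$ on the same leaf are at distance at most $\eps\sqrt t$, and their unit tangents differ by at most $\eps$.
\item[(O3)] For each $\eps>0$ and $T'<T$, the description in (O1) and the estimates in (O2) hold for all $t\le T'$ outside a compact set.
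\end{itemize}
In particular the graphs $H_P$ are well defined, and $G$ is obtained by joining them along the arcs $\sigma$. Flows in the same class can therefore be parametrized by the same graph $G$. We will decrease $t_0$ whenever necessary.

We next recall the functions $\theta$ and $\beta$ of \cite[Section 3]{INS}. The function $\tau^6$ does not depend on the orientation of the edges and is continuous at the nodes. So, on the universal cover $\tilde G$ of a component of $G$, there is a continuous function $\theta$ with $\tau^6=e^{6i\theta}$. It satisfies $\theta_s=\kappa$. Since $\omega(X_t,\tau)=-\kappa$, the form $\omega(X,dX)-2\theta\,dt$ is closed, and there is a function $\beta$ on $\tilde G\times(0,T)$ with
\begin{equation}\label{beta}
d\beta=\omega(X,dX)-2\theta\,dt .
\end{equation}

Call a continuous function $f$, smooth on the edges, \emph{caloric} if $f_t=f_{ss}+\langle X_t,\tau\rangle f_s$ and its three outgoing derivatives at each node add up to zero. Caloric functions obey the maximum principle. Indeed, if a spatial maximum is at a node, the three derivatives are non-positive, so they vanish and $f_t=f_{ss}\le0$ there.

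The functions $|X|^2+2t$ and
$$w=\beta+2t\theta$$
are caloric. On the edges this follows from $\theta_t=\theta_{ss}+\langle X_t,\tau\rangle\theta_s$ and $\beta_{ss}=\kappa\,\omega(X,\nu)$. At a node, with the outgoing orientations, it follows from $\sum\tau_j=0$ and $\sum\kappa_j=\langle X_t,\sum\nu_j\rangle=0$.

\begin{prop}\label{count}
Let $P$ be an interior vertex, $k=k_P$ and $t\le t_0$.
\begin{enumerate}
\item Every component of $H_P$ has an end.
\item The function $w$ is single-valued on each component of $H_P$, and every cycle of $H_P$ encloses an area of at least $\pi t/3$.
\item The graph $H_P$ encloses at most $\max\{k-6,0\}$ regions. There are fewer than $12^{5k}$ possibilities for $H_P$, and only one if $k\le3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P=0$. A component without ends lies in $B_{R\sqrt{t'}}$ for all small $t'$. The maximum principle for $|X|^2+2t$ then gives $2t\le(R^2+2)t'$ for all $t'<t$, which is absurd. This proves (1).

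The period of $w$ along a closed path $\gamma$ in $H_P$ is
$$\int_\gamma\omega(X,dX)+2t\int_\gamma d\theta,\qquad\text{where }\int_\gamma d\theta\in\tfrac\pi3\mathbb Z .$$
It is independent of $t$, since $w_t=\omega(X,X_t)+2t\theta_t$ is single-valued. We may take $\gamma$ inside $B_{R\sqrt t}$, and its length is bounded as $t\to0$. So the period is zero. For a positively oriented cycle the first integral is twice the enclosed area. This area is therefore a positive multiple of $\pi t/3$, which proves (2).

By (1), an enclosed region is a disc. If it has $m$ corners, the Gauss--Bonnet formula gives $\int d\theta=2\pi-m\pi/3$ along its boundary. So its area is $(m-6)\pi t/3$, in accordance with the von Neumann--Mullins law, and $m\ge7$.

Consider a component with $k'$ ends, $V$ nodes and $F\ge1$ enclosed regions. Euler's formula gives $V=2F+k'-2$. Let $U$ be the number of corners that do not belong to enclosed regions. We claim that $U\ge2k'$. If a node is joined directly to two ends, remove it together with these two edges, and let its third edge lead to a new end. This lowers $k'$ by one and $U$ by three. When no such node is left, the ends are attached to different nodes and each accounts for two corners. The claim follows. Counting corners,
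$$3(2F+k'-2)=3V\ge7F+2k',$$
so $F\le k'-6$. The component thus has $(3V+k')/2\le5k'-21$ edges.

A component with $F=0$ is a tree with $k'\ge2$ ends and $2k'-3$ edges. This gives the bound on the number of regions. It also shows that $H_P$ is an arc if $k=2$ and a triod if $k=3$. In general $H_P$ has at most $5k-3$ edges. Collapsing $\partial B_r$ to a point turns it into a connected planar map, which we root at the first end, and this rooted map determines $H_P$. By \cite{Tu} there are $\frac{2\cdot3^n}{(n+1)(n+2)}\binom{2n}n\le12^n$ rooted planar maps with $n$ edges. Summing over $n\le5k-3$ proves (3).
\end{proof}

\section{Approximation by expanders}\label{approx}

Fix an interior vertex $P=0$, and let $S_1,\dots,S_k$ be the half-lines tangent to $\calN_0$ at $P$. The expander equation $\kappa=\langle y,\nu\rangle$ is the geodesic equation of the metric $g=e^{|y|^2}|dy|^2$, which is complete and has curvature $K=-2e^{-|y|^2}<0$ (see \cite{MS}). We call a geodesic \emph{asymptotic} to $S_j$ if it is eventually the graph over $S_j$ of a function that tends to zero. As in the degenerate networks of \cite{MNPS}, we must allow edges to collapse.

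\begin{definition}\label{gen}
A \emph{generalized expander} of type $H_P$ assigns a point $y_v$ to each node $v$ of $H_P$, a geodesic of $g$ to each edge $e$, and a Euclidean unit vector $\tau_{v,e}$ to each edge $e$ leaving $v$, in such a way that:
\begin{enumerate}
\item the geodesic of $e$ ends at $y_v$ if $e$ ends at $v$, and is asymptotic to $S_j$ if $e$ reaches the $j$-th end;
\item the three vectors $\tau_{v,e}$ at each node add up to zero;
\item if the geodesic of $e$ is not constant, $\tau_{v,e}$ is its initial direction at $y_v$, and if it is constant and $e=vv'$, then $\tau_{v,e}=-\tau_{v',e}$;
\item the edges with constant geodesic contain no cycle.
\end{enumerate}
\end{definition}

\begin{lem}\label{unique}
There is at most one generalized expander of type $H_P$.
\end{lem}

\begin{proof}
We follow the idea of \cite[Theorem 4.4]{INS}. A geodesic asymptotic to $S_j$ is the graph of a function $u(x)$ with $u''=(1+u'^2)z$, where $z=u-xu'$. Since $z'=-x(1+u'^2)z$, we have $|z|\le Ce^{-x^2/2}$. Integrating $(u/x)'=-z/x^2$ from infinity gives $|u|\le Cx^{-2}e^{-x^2/2}$. Hence the $g$-distance from the geodesic to $S_j$ tends to zero. An edge without nodes is therefore determined by its ends, because the distance to one geodesic is convex along another.

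Let $b_j$ be the Busemann function of $S_j$. It is $C^2$, and $-\nabla b_j(y)$ is the initial direction of the unique ray from $y$ that stays at bounded distance from $S_j$. On vectors orthogonal to $\nabla b_j$, its Hessian is $\int_0^\infty(|J'|^2-K|J|^2)$, where $J$ is the corresponding stable Jacobi field \cite{HI}. So $b_j$ is convex, and its Hessian vanishes only in the direction of $\nabla b_j$.

Take two generalized expanders, with superscripts $0$ and $1$. Let $c_v:[0,1]\to\rr^2$ be the geodesic from $y_v^0$ to $y_v^1$. Put $\psi_e=d_g(c_v,c_{v'})$ if $e=vv'$, and $\psi_e=b_j(c_v)$ if $e$ joins $v$ to the $j$-th end. These functions are convex. Let $\hat\tau$ be the multiple of $\tau$ of unit length for $g$, and define
$$m_e^i=-\sum_{v\text{ node of }e}g\big(\hat\tau^i_{v,e},c_v'(i)\big),\qquad i=0,1 .$$
Then
\begin{equation}\label{chain}
m_e^0\le\psi_e'(0+)\le\psi_e'(1-)\le m_e^1 .
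\end{equation}
Indeed, if the geodesic of $e$ is not constant, the outer relations are equalities by the first variation formula. If it is constant in the first expander, then $\psi_e'(0+)=|c_{v'}'(0)-c_v'(0)|_g$, and the first relation is the Cauchy--Schwarz inequality. The same applies to the second expander. By Definition \ref{gen}(2), $\sum_em_e^i=0$. So equality holds throughout \eqref{chain}, and every $\psi_e$ is affine.

Call $e=vv'$ \emph{null} if $c_v\equiv c_{v'}$. We claim that $c_v'(0)$ is parallel to $\tau^0_{v,e}$ whenever $e$ is not null. If $e$ reaches an end, this follows from the description of the Hessian of $b_j$. If $e=vv'$, then $\psi_e>0$ on $(0,1)$. The second variation formula reads
$$0=\psi_e''=\int\big(|\nabla J^\perp|^2-K|J^\perp|^2\big),$$
where $J$ is the Jacobi field with boundary values $c_v'$ and $c_{v'}'$. So $J^\perp=0$, and $c_v$ and $c_{v'}$ lie on a single geodesic. This proves the claim if $\psi_e(0)>0$. If $\psi_e(0)=0$, then $c_{v'}'(0)-c_v'(0)$ is non-zero and tangent to that geodesic, and equality in the Cauchy--Schwarz inequality makes it parallel to $\tau^0_{v,e}$.

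By Definition \ref{gen}(4), the nodes and the null edges form a forest. Each of its trees has a node $v$ with at least two edges that are not null. Then $c_v'(0)$ is parallel to two independent vectors, so $c_v$ is constant. The same then holds at all nodes of that tree. Hence the two expanders have the same points $y_v$ and the same geodesics. Finally, the vectors on the constant edges are determined by (2) and (3), starting from the leaves of the forest that these edges form.
\end{proof}

\begin{prop}\label{blowup}
As $t\to0$, the networks $(2t)^{-1/2}(\calN_t\cap B_r)$ converge to a generalized expander of type $H_P$. On each edge, the position and the unit tangent converge uniformly on bounded sets.
\end{prop}

\begin{proof}
We first estimate $w$. Let $\beta_0(x)$ be the integral of $\omega(y,dy)$ along $\calN_0$ from $0$ to $x$. Since the arcs are $C^1$, we have $\beta_0=o(|x|^2)$. Given $\eps>0$, decrease $r$ so that $|\beta_0|\le\frac\eps2|x|^2$ in $\bar B_r$. Let $\calK_t$ be a component of $\calN_t\cap\bar B_r$. We claim that, for a suitable additive constant in $w$,
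\begin{equation}\label{w}
|w|\le\eps(|x|^2+2t)\quad\text{on $\calK_t$, for all small $t$.}
\end{equation}

Let $z(t)$ be an end of $\calK_t$. By (O2), $z(t)$ and the tangent at $z(t)$ converge as $t\to0$, so any continuous branch of $\theta$ is bounded there. By \eqref{beta}, the derivative of $\beta$ along $z(t)$ is $r^2(\arg z)'-2\theta$. Hence $w(z(t),t)$ has a limit, which we normalize to be $\beta_0(z(0))$. Integrating along a simple path from $z(t)$ to a point $x\in\calK_t$, we get
$$w(x,t)=\Big[w(z(t),t)+\int\omega(X,dX)\Big]+2t\int d\theta .$$
The arcs converge in $C^1$ away from $0$, and the part of the path in $B_\varrho$ contributes at most $C\varrho$ to the first integral. So the bracket is at most $\frac\eps2|x|^2+o(1)$ in absolute value, uniformly in $x$.

If $x$ is an end, the last term is $O(t)$, since $\theta$ is bounded at both ends of each of the finitely many simple paths. Thus \eqref{w} holds at the ends for all small $t$. By (c), there is a sequence $t_n\to0$ with $t_n\int_{\calK_{t_n}}\kappa^2\to0$. At these times the last term is $o(1)$ uniformly in $x$, by the Cauchy--Schwarz inequality. We apply the maximum principle to $\pm w-\eps(|X|^2+2t)$ from time $t_n$ on, and let $n\to\infty$. This proves \eqref{w}.

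Now let $Y=X/\sqrt{2t}$, and let $s$ be arclength for $Y$. Then $\partial_s(\beta/2t)=-\langle Y,\nu\rangle$. Divide \eqref{w} by $2t$. Since $\eps$ is arbitrary, we obtain
\begin{equation}\label{ode}
\theta(s)-\theta(s')=\int_{s'}^s\langle Y,\nu\rangle+o(1)\qquad\text{as }t\to0,
\end{equation}
uniformly over all subarcs of edges contained in a fixed ball $\bar B_L$. By the Arzel\`a--Ascoli argument, a sequence of such subarcs of bounded length has a subsequence whose positions and tangents converge uniformly. The limit is a geodesic of $g$, possibly constant. Along a geodesic, $(|y|^2/2)_{ss}=1+\langle y,\nu\rangle^2\ge1$, so a geodesic in $\bar B_L$ has Euclidean length at most $2L$. It follows that all our subarcs have length at most $2L+1$ when $t$ is small.

By (O1) the rescaled nodes stay bounded. So every sequence of times tending to zero has a subsequence along which all the edges converge. The limit satisfies condition (1) of Definition \ref{gen} by (O2), conditions (2) and (3) by the convergence of the tangents, and condition (4) by Proposition \ref{count}(2). By Lemma \ref{unique}, it does not depend on the subsequence.
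\end{proof}

Let now $X_1,X_2:G\times(0,T)\to\rr^2$ be two flows in the same class. For $t\le t_0$ we define a homeomorphism $h_t$ of $G$. Outside the balls $B_{R\sqrt t}(P)$ we require $X_1(p,t)$ and $X_2(h_tp,t)$ to lie on the same leaf. On each remaining piece of an edge we require them to divide the lengths of the corresponding pieces in the same ratio. Then $h_t$ depends continuously on $t$, fixes the vertices and preserves each oriented edge.

\begin{prop}\label{match}
The following hold as $t\to0$.
\begin{itemize}
\item[(M1)] $\sup_G|X_1-X_2\circ h_t|=o(\sqrt t)$ and $\sup_G|\tau_1-\tau_2\circ h_t|=o(1)$.
\item[(M2)] For each $\eps>0$ there is $\eta>0$ such that, for small $t$, the tangent of either flow varies by at most $\eps$ on any subarc of an edge of length at most $\eta\sqrt t$.
\item[(M3)] In both flows, every cycle and every edge that ends at an exterior vertex has length at least $c\sqrt t$.
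\end{itemize}
\end{prop}

\begin{proof}
Outside the balls $B_{L\sqrt t}(P)$, with $L$ large, (O2) gives (M1) and (M2) with an arbitrarily small error. Inside these balls, (M2) follows from \eqref{ode}. For (M1), observe that the two rescaled flows have the same limit, by Proposition \ref{blowup} and Lemma \ref{unique}. By (O1), this limit is transversal to the circles that are used as leaves. Statement (M3) follows from Proposition \ref{count}(2) for cycles contained in some $H_P$. The other cycles and edges in question contain one of the arcs $\sigma_t$.
\end{proof}

\section{Proof of Theorems \ref{fan} and \ref{general}}\label{proofs}

We keep the two flows of Proposition \ref{match}. We work on one component of $G$, and lift $X_1$, $X_2$ and $h_t$ to its universal cover $\tilde G$. By (M1) we can choose the angle functions so that $\theta_1-\theta_2\circ h_t$ is the small angle from $\tau_2\circ h_t$ to $\tau_1$. For $p,q\in\tilde G$ define
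\begin{gather*}
D=X_1(p,t)-X_2(q,t),\qquad\delta=\theta_1(p,t)-\theta_2(q,t),\\
\calA=\beta_1(p,t)-\beta_2(q,t)+\omega\big(X_1(p,t),X_2(q,t)\big),\qquad\Phi=\calA-\tfrac12|D|^2 .
\end{gather*}
By \eqref{beta},
\begin{equation}\label{dA}
d\calA=\omega(D,dX_1+dX_2)-2\delta\,dt .
\end{equation}
So, at a fixed time, $\calA$ measures twice the signed area swept out by the segment from $X_2(q)$ to $X_1(p)$.

\begin{lem}\label{norm}
The function $\calA$ is invariant under deck transformations acting on both variables. Its additive constant can be chosen so that $f(p,t)=\calA(p,h_tp,t)$ tends to zero uniformly on $G$ as $t\to0$, and uniformly in $t\le t_0$ as $X_1(p,t)\to\infty$.
\end{lem}

\begin{proof}
A deck transformation changes $\delta$ by a constant in $\frac\pi3\mathbb Z$. This constant is zero, because $\delta(p,h_tp,t)$ is small for every $p$. By \eqref{dA}, the transformation then changes $\calA$ by a constant.

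The variation of $f(\cdot,t)$ along a path is at most $\sup|X_1-X_2\circ h_t|$ times the sum of the lengths of its two images. It thus tends to zero for every simple path, or cycle, whose image stays in a compact set. This proves the invariance.

If we follow the two points that lie on a fixed straight leaf, then $D$, $dX_1$ and $dX_2$ are parallel, so $\frac d{dt}f=-2\delta$. Such a leaf exists by Proposition \ref{count}(1). Hence $f$ has a limit on it as $t\to0$, and we normalize this limit to be zero. Then $f\to0$ uniformly over compact sets. On the leaves near infinity we get $|f|\le2\int_0^t|\delta|$, and the remaining assertions follow from (O3).
\end{proof}

By (M1) and (M2) we can fix $\eta$ and $t_0$ such that, for $t\le t_0$:
\begin{itemize}
\item $|X_1-X_2\circ h_t|<\eta\sqrt t/8$;
\item if $I$ is a subarc of an edge, of $X_1$-length at most $2\eta\sqrt t$, then any two of the tangents of $X_1$ on $I$ and of $X_2$ on $h_t(I)$ make an angle of at most $\frac1{10}$.
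\end{itemize}
We call $(p,q)$ \emph{admissible} at time $t$ if $p$ and $q$ belong to the same closed edge of $\tilde G$ and the $X_1$-length between $p$ and $h_t^{-1}q$ is at most $\eta\sqrt t$. For such a pair, $\delta$ is the angle from $\tau_2(q)$ to $\tau_1(p)$, and $|\delta|\le\frac1{10}$.

Suppose that $p'$ and $p$ bound a subarc of $X_1$-length $\ell$, on which the tangent turns by at most $\frac1{10}$. Move the first variable from $p'$ to $p$ with unit speed. By \eqref{dA}, the derivative of $\Phi$ after a length $s$ is at most $2|D(p',q)|+s(\sin\frac1{10}-\cos\frac1{10})$. Therefore
\begin{equation}\label{concave}
\Phi(p,q)\le\Phi(p',q)+2|D(p',q)|\,\ell-\tfrac14\ell^2\le\Phi(p',q)+4|D(p',q)|^2 .
\end{equation}
The analogous inequality holds in the second variable.

The next lemma will keep the maximum of $\Phi$ away from the nodes, unless they coincide. We write $D_v=D(v,v,t)$.

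\begin{lem}\label{growth}
If $t$ is small and $v$ is a node with $D_v\ne0$, then there is an admissible pair with $\Phi(p,q,t)>\Phi(v,v,t)+4|D_v|^2$.
\end{lem}

\begin{proof}
Suppose that this fails along a sequence $t_n\to0$. Since $G$ is finite, we may assume that $v$ is fixed. We pass to subsequences freely, and write $\ell^i_e$ for the $X_i$-length of $e$ at time $t_n$.

We construct a finite subtree $\mathcal T\ni v$ of $\tilde G$, whose vertices are nodes, with the following property. If $\lambda_n=\max_{v'\in\mathcal T}|D_{v'}|$, then for $i=1,2$
\begin{equation}\label{scales}
\ell^i_e=O(\lambda_n)\ \text{ for $e$ in }\mathcal T,\qquad\ell^i_e/\lambda_n\to\infty\ \text{ for $e$ leaving }\mathcal T .
\end{equation}
Note that $0<\lambda_n=o(\sqrt{t_n})$ by (M1). Start with $\mathcal T=\{v\}$. Suppose that some edge $e$, leaving $\mathcal T$ at $v'$, has $\min_i\ell^i_e=O(\lambda_n)$ along a subsequence. By (M3), its other end $v''$ is a node. By (M1) and (M2), the tangents of both flows on $e$ converge uniformly to a single vector $\tau$. Hence
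\begin{equation}\label{short}
D_{v''}-D_{v'}=(\ell^1_e-\ell^2_e)\,\tau+o(\ell^1_e+\ell^2_e).
\end{equation}
We add $e$ and $v''$ to $\mathcal T$. By \eqref{short}, both lengths of $e$ are $O(\lambda_n)$ for the new value of $\lambda_n$. All edges of $\mathcal T$ have length $o(\sqrt{t_n})$, so $\mathcal T$ projects injectively to $G$ by (M3). The process therefore stops, and then \eqref{scales} holds.

We may assume that $D_{v'}/\lambda_n\to d_{v'}$ for each $v'\in\mathcal T$, where $\max|d_{v'}|=1$. We may also assume that the outgoing tangents of both flows along each edge $e$ at $v'$ converge to a common vector $\tau_{v',e}$. Put
$$u_{v',e}=\omega(d_{v'},\tau_{v',e}).$$
These three numbers add up to zero at each node. For an edge $e=v'v''$ of $\mathcal T$, \eqref{short} gives $u_{v',e}+u_{v'',e}=0$. So the numbers attached to the edges leaving $\mathcal T$ add up to zero.

They cannot all vanish. If they did, two of the numbers at a leaf $v'$ of $\mathcal T$ would vanish. This forces $d_{v'}=0$, so the third vanishes too. Removing the leaves one by one, we would find that every $d_{v'}$ is zero. Hence some edge $e$, leaving $\mathcal T$ at a node $v'$, has $u=u_{v',e}>0$.

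Fix $L>0$. By \eqref{scales}, there are points $p$ and $q$ on $e$ at distance $L\lambda_n$ from $v'$, measured with $X_1$ and $X_2$ respectively. By (M1) and (M2), the pair $(p,q)$ is admissible for large $n$. As both points move out from $v'$ with unit speed, we have $D=\lambda_n(d_{v'}+o(1))$. So \eqref{dA} gives
$$\Phi(p,q)=\Phi(v',v')+(2Lu+o(1))\lambda_n^2 .$$
By \eqref{dA} and \eqref{scales}, $|\Phi(v',v')-\Phi(v,v)|\le C\lambda_n^2$, with $C$ independent of $L$. Since $|D_v|\le\lambda_n$, taking $2Lu>C+4$ gives a contradiction.
\end{proof}

\begin{prop}\label{maxp}
If $t_0$ is small, then $|\calA|\le\frac12|D|^2$ for all admissible pairs and all $t\le t_0$.
\end{prop}

\begin{proof}
A reflection of the plane changes the sign of $\calA$ and preserves the admissible pairs. So it is enough to show that $\Phi\le0$.

Suppose instead that, for some $\eps>0$, the function $\Phi-\eps t$ has a positive supremum over the admissible triples $(p,q,t)$ with $t\le t_0$. Apply \eqref{concave} with $p'=h_t^{-1}q$. By Lemma \ref{norm}, (M1) and (O3), the upper limit of $\Phi$ is non-positive as $t\to0$ and at infinity. Since $\Phi$ is invariant under deck transformations, the supremum is attained at some $(p,q,t)$ with $t>0$.

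If the $X_1$-length between $p$ and $p'$ were equal to $\eta\sqrt t$, then \eqref{concave} would give $\Phi(p,q)<\Phi(p',q)$. So it is smaller. All nearby pairs on the same edge are then admissible, also at slightly earlier times. In particular,
\begin{equation}\label{time}
\Phi_t(p,q,t)\ge\eps .
\end{equation}

Suppose first that $p$ or $q$ is a vertex $v$. By \eqref{concave} in the other variable, $\Phi(p,q)\le\Phi(v,v)+4|D_v|^2$. If $v$ is a node, Lemma \ref{growth} and the maximality give $D_v=0$. If $v$ is an exterior vertex, $D_v=0$ by definition. The first inequality in \eqref{concave} now forces $p=q=v$.

Suppose next that $p$ and $q$ are interior to the edge. The spatial derivatives of $\Phi$ vanish, that is,
$$\langle iD-D,\tau_1\rangle=0,\qquad\langle iD+D,\tau_2\rangle=0 .$$
The vectors $iD-D$ and $iD+D$ are orthogonal, while $\tau_1$ and $\tau_2$ are not. Hence $D=0$.

In both cases $D=0$, and we can move $p$ and $q$ with unit speed in a common direction along the edge. The first derivative of $\Phi$ along this motion vanishes. By \eqref{dA}, the second derivative is
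$$\omega(\tau_1-\tau_2,\tau_1+\tau_2)-|\tau_1-\tau_2|^2=-2(\sin\delta+1-\cos\delta).$$
This is positive for $-\frac\pi2<\delta<0$, so $\delta\ge0$. Since $D=0$, formula \eqref{dA} gives $\Phi_t=-2\delta\le0$. This contradicts \eqref{time}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $t\le t_0$. By Proposition \ref{maxp}, $-|D|^2\le\Phi\le0$ on admissible pairs. If $D_v\neq0$ at a node, Lemma \ref{growth} would give a pair with $\Phi>3|D_v|^2$. So the vertices of the two networks coincide.

Let $p$ be a point of an edge, and let $I$ be the set of points of that edge within $X_1$-distance $\eta\sqrt t/2$ of $p$. All pairs in $I\times h_t(I)$ are admissible. Choose coordinates with origin at $X_1(p)$ and first axis along $\tau_1(p)$. Then $X_1(I)$ and $X_2(h_tI)$ are graphs of functions $u_1(x)$ and $u_2(x)$, with $|u_i'|\le\frac18$. On each side of $x=0$, either both graphs end at a common vertex, or both extend beyond $|x|=\eta\sqrt t/4$. Moreover,
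$$a=|u_1(0)-u_2(0)|\le2|X_1(p)-X_2(h_tp)|<\eta\sqrt t/4 .$$

Suppose that $a>0$. For $|x|\le a$ we have $\frac34a\le|u_1-u_2|\le\frac54a$. So no common vertex occurs there, and both graphs cover $[-a,a]$. Along the pairs with equal abscissa, $d\calA=-2(u_1-u_2)\,dx$. Thus $\calA$ changes by at least $3a^2$ between $x=-a$ and $x=a$. But Proposition \ref{maxp} gives $|\calA|\le\frac{25}{32}a^2$ at both points. This contradiction shows that $a=0$. Hence $\calN^1_t\subset\calN^2_t$, and by symmetry the flows coincide for small $t$.

Let $(0,t_1)$ be the largest interval on which they coincide, and suppose that both are defined beyond $t_1$. By continuity they agree at $t_1$. By (O3), their common value is an initial network, after we add vertices of valence two on any edges without vertices. Both flows start from this network at time $t_1$, and they are clearly in the same class. By what we have proved, they agree slightly beyond $t_1$, which is a contradiction.

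The bounds on the number of flows now follow from Proposition \ref{count}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fan}]
For $\lambda>0$, the flow $\lambda^{-1}\calN_{\lambda^2t}$ starts from the same half-lines as $\calN_t$ and is in the same class. By Theorem \ref{general} the two flows agree, so $\calN_t$ is self-similar. The other assertions follow from Theorem \ref{general} and Proposition \ref{count}(3).
\end{proof}

\begin{rem}\label{example}
Collapsed edges do occur in Proposition \ref{blowup}. Let $u_0\in C^\infty([0,1])$ satisfy $u_0(0)=0$, $u_0'(0)=1/\sqrt3$, $u_0'>0$, and $u_0''=0$ near $1$. The network
$$\calN_0=\{(\pm u_0(|y|),y):|y|\le1\}$$
has a vertex of valence four, with angles $\frac\pi3$ and $\frac{2\pi}3$. Consider the class in which the two right arcs share a node, as do the two left arcs. The problem
$$u_t=\frac{u_{yy}}{1+u_y^2},\qquad u_y(0,t)=\frac1{\sqrt3},\qquad u(1,t)=u_0(1),\qquad u(\cdot,0)=u_0$$
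has a short time solution of class $C^{2+\alpha,1+\alpha/2}$, smooth for $t>0$ (see \cite{LSU}). It satisfies $u(0,t)=\frac34u_0''(0)\,t+o(t)$.

If $u_0''(0)>0$, the four curves $(\pm u(|y|,t),y)$ and the segment between $(\pm u(0,t),0)$ form a regular flow in this class. Its central edge has length of order $t$, so it violates the lower bound $c\sqrt t$ of \cite{Sa} and \cite{INS}. Its generalized expander is a pair of crossing lines with one collapsed edge. By Lemma \ref{unique}, the class contains no regular expander, so this flow is not among those constructed in \cite{LMPS}.

If $u_0''(0)<0$, the same class contains no flow. Indeed, by Theorem \ref{general} such a flow would be symmetric in both axes. By Proposition \ref{blowup}, its upper right edge would then be the graph of a solution of the problem above with $u(0,t)>0$. This is impossible, since that solution is unique by the maximum principle. Thus the tangent half-lines of $\calN_0$ do not always determine which classes contain a flow.
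\end{rem}

\end{document}
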